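# Two thirds of the AnyPrice share for arbitrary entitlements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babaioff, Ezra and Feige proved that agents with additive valuations and arbitrary entitlements can each be given 3/5 of their AnyPrice share (APS). We improve this to 2/3, in polynomial time. The proof uses a new descending auction in which an agent reserves a rank in her own preference order and pays only when that rank sells out. We show that 2/3 is the best constant an agent can secure in this auction. For equal entitlements, we prove that 3/4 of the APS can be guaranteed.

## 1. Introduction

There are $m$ indivisible goods and $n$ agents. Agent $i$ has a nonnegative additive valuation and an entitlement $b_i>0$, where $\sum_i b_i=1$. The *AnyPrice share* [BEF] of an agent with valuation $v$ and entitlement $b$ is

$$\mathrm{APS}=\min_{p\ge0,\ \sum_g p_g=1}\ \max\{v(S):p(S)\le b\}.$$

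Her *truncated proportional share* (TPS) is the largest $t$ with $b\sum_g\min\{v(g),t\}=t$. It is at least the APS and is computable in polynomial time [BEF].

### Previous results

The main theorem of Babaioff, Ezra and Feige [BEF] gives every agent, in polynomial time, the largest of three values: $\frac35\mathrm{APS}_i$, $\mathrm{TPS}_i/(2-b_i)$, and the value of her $\lfloor1/b_i\rfloor$-th best good. They ask whether $3/5$ can be improved. To our knowledge it has not been, and it is still the bound quoted in [EG1].

Ezra and Garbuz [EG1] obtain the full APS when the entitlements are sufficiently small and sum to at most $1-\varepsilon$. This gives no multiplicative guarantee when they sum to 1. They also show that no constant above $20/21$ is possible, even for equal entitlements [EG2].

For equal entitlements, [BEF] guarantee $\frac{2n}{3n-1}$ of the APS. Akrami, Ashuri and Mehlhorn [AAM] report this as the best known factor. A factor of $7/9$ is known for the maximin share [HZ], a weaker benchmark that is defined only for equal entitlements.

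### New results

**Theorem 1.** For additive valuations and arbitrary entitlements, one can compute in polynomial time an allocation in which every agent $i$ receives at least $\frac23\mathrm{APS}_i$. In the same allocation she receives at least $\mathrm{TPS}_i/(2-b_i)$, and at least the value of her $\lfloor1/b_i\rfloor$-th best good, if there is one.

Each agent can secure these values in the *reservation auction* of Section 2, whatever the others do. The constant is optimal for that auction.

**Theorem 2.** For every $\rho>2/3$ there are an additive valuation and an entitlement for which no strategy in the reservation auction secures $\rho\cdot\mathrm{APS}$.

**Theorem 3.** For additive valuations and equal entitlements, there is an allocation that gives every agent at least $\frac34$ of her APS.

Theorem 3 improves on $\frac{2n}{3n-1}$ for all $n\ge4$.

### The idea

As in [BEF], entitlements serve as budgets. The difficult goods are those worth slightly less than an agent's target. If she buys one early at a high price, her opponents can buy the rest cheaply. In our auction she instead reserves the last rank of a block and pays the price at which the block sells out. Either her good is cheap, or her opponents pay a high price for all the rest of the block. An averaging argument shows that a suitable block always exists.

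## 2. The reservation auction

For a given agent, write $v_1\ge\dots\ge v_m$ for her values of the goods in sorted order. We call the indices *ranks*. Her APS and TPS depend only on this list and her entitlement.

A *claim of rank $f$* promises its holder a good worth at least her $v_f$. Several claims may have the same rank, even if they have the same holder. Let $N(t)$ be the number of claims of rank at most $t$. The following is the picking-sequence argument of Bouveret and Lemaître [BL].

**Lemma 4.** If $N(t)\le t$ for all $t$, then all claims can be honored with distinct goods.

*Proof.* Serve the claims in nondecreasing order of rank, and let each holder pick her best remaining good. When a claim of rank $f$ is served, at most $f-1$ goods are gone. ∎

The auction starts with no claims. At any time, let $c$ be the largest $t\in\{0,\dots,m\}$ with $N(t)=t$. Ranks $1,\dots,c$ are *closed* and the others are *open*. Each round proceeds as follows.

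1. Every agent either passes, or names an open rank and a bid $q\ge0$. Two rules apply.
   - *Cap:* $q$ is at most the previous winning bid, if there is one.
   - *Budget:* if agent $i$ holds $k$ claims on open ranks, then her payments so far plus $(k+1)q$ are at most $b_i$.
2. A highest bidder receives a claim of the rank she named. Ties are broken arbitrarily.
3. Every rank $f$ that now becomes closed gets a price $P_f$ equal to the winning bid. Each claim of rank $f$ pays $P_f$.

The auction ends when everyone passes. Ranks that are still open get price 0. The goods are then distributed by Lemma 4, and leftover goods are assigned arbitrarily.

**Lemma 5.** In every run of the auction:

(a) $N(t)\le t$ for all $t$. In particular, at most $m$ claims are awarded.

(b) $P_1\ge\dots\ge P_m$, each claim pays at most the bid that won it, and agent $i$ pays at most $b_i$.

(c) If the claims of agent $i$ have distinct ranks, forming a set $K$, then $\sum_{f\notin K}P_f\le1-b_i$.

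*Proof.* (a) If $f$ is open, then $N(t)\le t-1$ for all $t\ge f$. So adding a claim of rank $f$ preserves the inequalities.

(b) Winning bids never increase, and ranks close in increasing order. For the last assertion, apply the budget rule to the agent's last winning bid.

(c) When $c$ increases to $c'$, exactly $c'-c$ claims have ranks in $(c,c']$. Hence the total of all payments is $\sum_fP_f$. Agent $i$ pays $\sum_{f\in K}P_f$, and the others pay at most $1-b_i$. ∎

## 3. A strategy for one agent

Fix an agent with entitlement $b$, and put $B=1/b$. Rescale money so that she has budget 1 and the others have $B-1$ in total. Rescale her values so that her target is 1. The *value* of a claim of rank $f$ is $v_f$.

Define two nondecreasing functions on $[0,\infty)$:

$$
\pi(x)=\begin{cases}2x/3,&x<1,\\1,&x\ge1,\end{cases}
\qquad
w(x)=\begin{cases}\min\{2x/3,\,1/2\},&x<1,\\1,&x\ge1.\end{cases}
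$$

They differ only on $(3/4,1)$. Call a rank $e$ *heavy* if $3/4<v_e<1$.

**Lemma 6.** Let $x_1\ge\dots\ge x_k\ge0$.

(a) If $x_1+\dots+x_{k-1}<1$, then $\sum_j w(x_j)\le1$.

(b) If $x_1+\dots+x_k\ge7/4$, then $\sum_j w(x_j)\ge1$.

*Proof.* (a) The case $k=1$ is clear. For $k\ge2$, all terms are below 1. If $k=2$, each has weight at most $1/2$. If $k\ge3$, then $x_k<1/2$, so the terms sum to less than $3/2$ and their weights sum to less than 1.

(b) This is clear if some term is at least 1, or if two terms are at least $3/4$. Otherwise, suppose one term lies in $[3/4,1)$. It has weight $1/2$, and the others sum to more than $3/4$, so their weight exceeds $1/2$. If all terms are below $3/4$, the total weight is at least $7/6$. ∎

### Filling a deficit

For $u,\beta>0$, the following procedure is a variant of the bid-your-max-value strategy of [BEF].

> **Fill$(u,\beta)$.** While the claims won in this procedure have total value below $u$, name the first open rank $f$ that you have not claimed, and bid $\beta\,w(v_f/u)$. Pass if there is no such rank.

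**Lemma 7.** Suppose the agent starts Fill$(u,\beta)$ with no claims on open ranks and at least $\beta$ money left, and her first bid respects the cap. Then all her bids are legal. If she does not collect value $u$, and $K$ is the set of ranks she wins in the procedure, then:

- $\sum_{f\in K}w(v_f/u)<2/3$;
- every rank $f\notin K$ that was open at the start has $P_f\ge\beta\,w(v_f/u)$.

*Proof.* The ranks she names never decrease, so her bids never increase. Each winning bid is at least her own bid in that round, so she respects the cap. In the budget rule, each of her claims counts for at most the bid that won it. By Lemma 6(a), these bids and her current bid sum to at most $\beta$.

If she fails, then $\sum_{f\in K}v_f/u<1$, which gives the first assertion. A rank $f\notin K$ must eventually close, since she does not pass while it is open. In the round in which it closes, she names a rank at most $f$, and so bids at least $\beta\,w(v_f/u)$. ∎

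### A sufficient condition for reaching the target

Put $B_e=B-\sum_{f<e}\pi(v_f)$. Call the scaled valuation *certified* if both of the following hold.

**(C1)** $\sum_f\pi(v_f)\ge B$.

**(C2)** For every heavy rank $e$ there is a rank $h=h(e)\ge e$ with $v_h\ge1/2$ such that

$$
p\,(h-e+1)+(1-p)\sum_{f>h}w\!\left(\frac{v_f}{1-v_h}\right)\ \ge\ B_e \tag{1}
$$

for both $p=1/2$ and $p=\pi(v_e)$.

By linearity, (1) then holds for all $p\in[1/2,\pi(v_e)]$.

**Proposition 8.** An agent with a certified valuation can secure value at least 1, whatever the other agents do.

*Proof.* She plays as follows, and passes forever once her claims have total value at least 1.

1. While she has no claim and the first open rank $e$ has $v_e>3/4$, she bids $\pi(v_e)$. She names rank $e$ if $v_e\ge1$, and rank $h(e)$ if $e$ is heavy. If all ranks of value above $3/4$ close without her winning, she runs Fill$(1,1)$.
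2. If she wins a claim of rank $h=h(e)$ in step 1, she bids $1/2$ for a second claim of rank $h$ for as long as $h$ is open.
3. If $h$ closes at price $p$ and she has only one claim, she runs Fill$(1-v_h,1-p)$.

In step 3 we have $1/2\le p\le\pi(v_e)$. The upper bound is Lemma 5(b). The lower bound holds because she bids at least $1/2$ in the round in which $h$ closes. Her bids therefore never increase, so they respect the cap. The budget rule is immediate outside Fill, and follows from Lemma 7 within it.

Suppose she ends with value below 1. Then she won no rank of value at least 1. She also won no second claim in step 2, since $2v_h\ge1$. So her claims have distinct ranks, forming a set $K$. Every rank $f$ that closed in a round she lost while bidding $\pi(v_e)$ in step 1 has $P_f\ge\pi(v_f)$. There are two cases.

*She ran Fill$(1,1)$.* The functions $w$ and $\pi$ agree on the values of the ranks that were open when it began. Lemma 5(c), Lemma 7 and (C1) give

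$$B-1\ge\sum_{f\notin K}P_f\ge\sum_{f\notin K}\pi(v_f)>B-\tfrac23,$$

a contradiction.

*She won a claim of rank $h=h(e)$.* She keeps bidding while $h$ is open, so $h$ closes, say at price $p$. Put $u=1-v_h$. Then:

- each rank $f<e$ has price at least $\pi(v_f)$;
- each rank in $\{e,\dots,h-1\}$ has price at least $p$;
- each rank $f>h$ outside $K$ has price at least $(1-p)w(v_f/u)$.

The last bound is Lemma 7, unless $f$ closed together with $h$. In that case $P_f=p\ge1-p$, which also suffices. Lemma 5(c) and (1) now give

$$
\begin{aligned}
B-1&\ge(B-B_e)+p(h-e)+(1-p)\Big(\sum_{f>h}w(v_f/u)-\tfrac23\Big)\\
&\ge B-p-\tfrac23(1-p)>B-1,
\end{aligned}
$$

again a contradiction. ∎

## 4. An APS of 3/2 implies the certificate

**Proposition 9.** If the scaled valuation has $\mathrm{APS}\ge3/2$, then it is certified.

We use the hypothesis only through the following consequence.

> **Price test.** Let $y_1,\dots,y_m\ge0$ and $Z>0$. If $y(S)\ge Z$ for every set $S$ of ranks with $v(S)\ge3/2$, then $\sum_fy_f\ge ZB$.

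Indeed, at the prices $y/\sum_fy_f$ the agent can afford some such set $S$. Hence $Z\le y(S)\le b\sum_fy_f$.

Taking $y_f=\pi(v_f)$ and $Z=1$ proves (C1). To prove (C2), fix a heavy rank $e$ and put

$$a=1-v_e\in(0,\tfrac14),\qquad\theta=\frac{1-4a}{1+2a}\in(0,1).$$

For $u\in[a,1/2]$, define

$$X(u)=|\{f\ge e:v_f\ge1-u\}|,\qquad W(u)=\sum_{f\ge e}w(v_f/u).$$

### Step 1. Reduction to two inequalities

It suffices to find $u\in[a,1/2]$ satisfying both

$$W(u)\ge2B_e, \tag{2}$$

$$W(u)+\theta X(u)\ge(2+\theta)B_e. \tag{3}$$

To see this, let $h=e+X(u)-1$ be the last rank of value at least $1-u$. Then $v_h\ge1/2$ and $0<1-v_h\le u$. Each of the ranks $e,\dots,h$ contributes 1 to $W(u)$. So the left side of (1) is at least

$$pX(u)+(1-p)\big(W(u)-X(u)\big).$$

For $p=1/2$ this equals $W(u)/2$. For $p=\pi(v_e)=2(1-a)/3$ it equals $(W(u)+\theta X(u))/(2+\theta)$.

### Step 2. Inequality (2) holds at $u=2/7$

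Set $y_f=\pi(v_f)$ for $f<e$, and $y_f=\frac12w(7v_f/2)$ for $f\ge e$. Since $\pi(v_f)>1/2$ for $f<e$, we have $y_f\ge\frac12w(7v_f/2)$ for every $f$.

Let $v(S)\ge3/2$. If $S$ contains a rank of value at least 1, that rank precedes $e$, and $y(S)\ge1$.

Otherwise, $S$ splits into two parts, each of value at least $1/2$. To form the first part, add ranks in decreasing order of value until the total reaches $1/2$; this total is below 1. By Lemma 6(b), each part has price at least $1/2$, so again $y(S)\ge1$.

The price test gives $B-B_e+\frac12W(2/7)\ge B$, which is (2).

### Step 3. An averaged price vector

The function $W$ is nonincreasing and left-continuous. So there is a largest $\tau\in[2/7,1/2]$ at which (2) holds, and (2) holds on all of $[a,\tau]$. Put

$$\varepsilon=\tfrac12-\tau,\qquad s=\max\{a,\varepsilon\},\qquad L=\tau-s,\qquad T=L+2\varepsilon,\qquad Z=2T+\theta L.$$

Then $0<s<1/4<\tau$, so $L>0$. Also $T=\frac12+\varepsilon-s$, so

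$$\tfrac14<\tfrac12-a\le T\le\tfrac12. \tag{4}$$

Suppose, for a contradiction, that (3) fails for every $u\in[s,\tau]$. Define

$$\psi(x)=\int_s^\tau w(x/u)\,du+2\varepsilon\lim_{u\downarrow\tau}w(x/u),$$

$$G(x)=\int_s^\tau\mathbf 1[x\ge1-u]\,du=\min\{L,\ \max\{0,\ x-\tfrac12-\varepsilon\}\},$$

and consider the prices

$$y_f=\begin{cases}Z\,\pi(v_f),&f<e,\\ \psi(v_f)+\theta\,G(v_f),&f\ge e.\end{cases}$$

If $\varepsilon>0$, the maximality of $\tau$ gives $\lim_{u\downarrow\tau}W(u)\le2B_e$. If $\varepsilon=0$, the limit term in $\psi$ vanishes. In either case,

$$
\begin{aligned}
\sum_fy_f&\le Z(B-B_e)+\int_s^\tau\big(W(u)+\theta X(u)\big)\,du+4\varepsilon B_e\\
&<Z(B-B_e)+\big((2+\theta)L+4\varepsilon\big)B_e=ZB.
\end{aligned}
\tag{5}
$$

We will show that $y(S)\ge Z$ whenever $v(S)\ge3/2$. Then (5) contradicts the price test.

### Step 4. A lower bound on $\psi$

Put $\lambda=T/(\frac12+a)$. We claim that for all $x\ge0$,

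$$\psi(x)\ge\lambda\min\{x,\tfrac12+a\}. \tag{6}$$

For $x>\tau$ we have $\psi(x)=T$, so (6) holds.

For $x\le\tau$, write $\omega(z)=\min\{2z/3,1/2\}$, so that $w(z)=\omega(z)+\frac12\mathbf 1[z\ge1]$. Then

$$\psi(x)=\int_s^\tau\omega(x/u)\,du+2\varepsilon\,\omega(x/\tau)+\tfrac12\max\{0,x-s\}.$$

Since $\omega$ is concave, $\psi$ is concave on $[0,s]$ and on $[s,\tau]$. Also $\psi(0)=0$. It therefore suffices to check $\psi(x)\ge\lambda x$ at $x=\tau$ and at $x=s$.

*The point $x=\tau$.* Here $\psi(\tau)=L+\varepsilon=\frac12-s$. If $s=\varepsilon$, this equals $\tau$, and $\lambda\le1$. If $s=a$, then

$$(1+2a)\big(\psi(\tau)-\lambda\tau\big)=a(1-2a-2\varepsilon)+2\varepsilon^2\ge0.$$

*The point $x=s$.* Let $U$ be a random variable with density $1/T$ on $[s,\tau]$ and an atom of mass $2\varepsilon/T$ at $\tau$. Put $V=\max\{3U/2,\,2s\}$. Then $\omega(s/U)=s/V$, and Jensen's inequality gives

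$$\psi(s)=Ts\,\mathbb E[1/V]\ge Ts/\mathbb E[V].$$

So it suffices to show that $\mathbb E[V]\le\frac12+a$.

If $\tau\le4s/3$, then $V=2s<1/2$. Otherwise, using $\mathbb E[U]=\tau-L^2/(2T)$ and (4),

$$\mathbb E[V]=\tfrac32\,\mathbb E[U]+\frac{s^2}{12T}\le\tfrac32(s+L-L^2)+\frac{s^2}3.$$

- If $s=\varepsilon$, then $L=\frac12-2s$. So $s+L-L^2=\frac14+s-4s^2\le\frac5{16}$, and $\mathbb E[V]\le\frac{15}{32}+\frac1{48}<\frac12$.
- If $s=a$, then $L\le\frac12-a$. So $L-L^2\le\frac14-a^2$, and $\mathbb E[V]\le\frac38+\frac32a\le\frac12+a$.

This proves (6).

### Step 5. Every set of value 3/2 costs at least $Z$

From (4) and $T\ge L$ we obtain

$$\lambda\ge\theta,\qquad\tfrac32\lambda=(2+\theta)T\ge Z. \tag{7}$$

Let $v(S)\ge3/2$.

**Suppose $S$ contains a rank before $e$.** If it contains two such ranks, or one of value at least 1, then these alone cost at least $Z$. Otherwise it contains exactly one, of value $x\in[1-a,1)$. The rest of $S$ has value at least $\frac32-x$, and $\frac32-x\le\frac12+a$. By (6) and (7),

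$$y(S)\ge\tfrac23Zx+\lambda(\tfrac32-x)\ge Z.$$

**Suppose all ranks of $S$ are at least $e$.** Their values are then at most $1-a$. Call a rank *large* if its value exceeds $\frac12+a$. By (6), a large rank of value $x$ costs at least $T+\theta G(x)$. Every other rank costs at least $\lambda$ times its value.

- *No large rank.* Then $y(S)\ge\frac32\lambda\ge Z$.

- *One large rank, of value $x$.* We have $L-G(x)\le\max\{0,1-x-s\}\le1-a-x$. Hence
$$y(S)\ge T+\theta G(x)+\lambda(\tfrac32-x)=2T+\theta G(x)+\lambda(1-a-x)\ge2T+\theta L=Z.$$

- *Two large ranks, of values $x$ and $x'$.* Then
$$y(S)\ge2T+\theta\Big(G(x)+G(x')+\max\{0,\tfrac32-x-x'\}\Big).$$
If $G(x)=L$ or $G(x')=L$, this is at least $Z$. Otherwise $G(x)\ge x-\frac12-\varepsilon$, and likewise for $x'$. The expression in parentheses is then at least $\frac12-2\varepsilon=\tau-\varepsilon\ge L$, so again $y(S)\ge Z$.

- *At least three large ranks.* Then $y(S)\ge3T\ge Z$.

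Thus (5) contradicts the price test. Some $u\in[s,\tau]$ therefore satisfies both (2) and (3), and Proposition 9 follows. ∎

## 5. Proof of Theorem 1

Propositions 8 and 9 show that every agent can secure $\frac23$ of her APS.

**The other two guarantees.** Scale the desired target to 1 and run Fill$(1,1)$ from the start. (A target of 0 needs no strategy.) If the agent fails, Lemmas 5(c) and 7 give a set $K$ with

$$v(K)<1,\qquad\sum_{f\notin K}w(v_f)\le B-1. \tag{8}$$

Suppose the target is $\mathrm{TPS}/(2-b)$. Then the scaled TPS is $t=2-b$, and $\sum_f\min\{v_f,t\}=Bt=2B-1$. Since $w(x)\ge\frac12\min\{x,t\}$, the sum in (8) exceeds $\frac12(2B-2)=B-1$, a contradiction.

Suppose the target is $v_{\lfloor B\rfloor}$. Then the first $\lfloor B\rfloor$ ranks lie outside $K$ and have weight 1 each. Since $\lfloor B\rfloor>B-1$, this also contradicts (8).

**Running time.** Computing the APS is NP-hard. As in [BEF], we avoid it by binary search with a polynomial-time test.

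Assume the input is rational, and scale each agent's values to integers. Her APS is then an integer. Say that an integer $D\ge1$ *passes* if $\frac3{2D}v$ is certified, and declare that 0 passes. This can be tested in polynomial time by trying all pairs $(e,h)$.

Every $D\le\mathrm{APS}$ passes, by Proposition 9. The integer $2\sum_fv_f+1$ fails (C1). Binary search, keeping a passing lower end and a failing upper end, finds a passing $D$ such that $D+1$ fails. Hence $D\ge\mathrm{APS}$, and by Proposition 8 the agent can secure $2D/3$.

Each agent computes her three targets and plays the strategy for the largest. Every guarantee holds against arbitrary opponents, so they all hold simultaneously.

The auction awards at most $m$ claims. Each bid is an affine function of at most one earlier winning bid, with coefficients of polynomial bit length. So all bids have polynomial bit length, and the algorithm runs in polynomial time. ∎

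## 6. Proof of Theorem 2

Choose $\sigma\in(0,1/4)$ with $\rho(\frac32-\sigma)>1$. Put $a_0=\sigma/2$. Choose $\frac14+\frac\sigma2=a_1<\dots<a_k=\frac12$ with $a_{j+1}-a_j<\sigma$ for $j\ge1$. Let

$$z_j=24^j\ \ (1\le j\le k),\qquad Q=\sum_{j=1}^kz_j,\qquad z_0=12Q(Q+1),\qquad B=z_0+Q.$$

The goods form $B$ disjoint bundles, of which $z_j$ have type $j$.

- A bundle of type 0 has two goods, of values $1-a_0$ and $\frac12-a_0$.
- A bundle of type $j\ge1$ has three goods, of values $1-a_j$, $1-a_j$ and $2a_j-\frac12-\sigma$.

Every bundle is worth $\frac32-\sigma$. So with entitlement $1/B$ the APS is at least $\frac32-\sigma$. For $0\le j<k$, the third good of type $j+1$ is worth less than $a_j$.

We give a strategy for a single opponent, with budget $B-1$, that holds the agent, with budget 1, below value 1. Put

$$\zeta=\frac1{6Q},\qquad p=\tfrac23-\zeta,\qquad r=1-p+\frac1{z_0}\le\tfrac13+2\zeta.$$

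**The opponent's strategy.** He keeps a nonincreasing list of prices for the ranks. He always names the first open rank and bids its list price, so any claim he wins closes at once. When goods are picked, he takes the agent's best remaining good. Thus the recipient of the good of rank $f$ is determined when $f$ closes, and pays $P_f$ for it.

Initially the list price is $p$ for goods of value at least $1/2$, and $\frac13+\frac\zeta2$ for the others.

The list changes at most once, when the agent first obtains a good of value above $1/2$. Say that good has rank $h$ and value $1-a_j$, where $j<k$. Each rank after $h$ is then repriced to $r$ if its value is at least $a_j$, and to $r/2$ otherwise.

**The opponent can afford this.** The initial list sums to at most $z_0(1-\zeta/2)+2Q=B-1$. After a change, a bundle costs at most

- $1+1/z_0$ for type 0;
- $2$ for types $1,\dots,j$;
- $\frac52r\le\frac56+5\zeta$ for type $j+1$;
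- $3r\le1+6\zeta$ for higher types.

So the new list sums to at most

$$B+1+6\zeta Q+\sum_{i=1}^jz_i-\frac{z_{j+1}}6\le B-2.$$

The change does not affect ranks he has already paid for, and his bids never increase. His strategy is therefore legal.

**The agent gets less than 1.** Every rank closes at a price at least its final list price. (If the list changes, all earlier bids of the opponent equal $p$, the largest list price.)

If the list never changes, she has no good of value above $1/2$. She can afford at most two goods, and not two of value $1/2$.

If the list changes, she pays at least $p$ for a good of value $1-a_j$, which leaves less than $r$. She can afford at most one other good, and it is worth less than $a_j$. ∎

## 7. Proof of Theorem 3

We use the reduction rules and bag filling developed for the maximin share by Garg and Taki [GT] and by Akrami, Garg, Sharma and Taki [AGST]. We analyze them with fractional packings in place of partitions.

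By Lemma 4 it suffices to allocate ranks, so assume all agents order the goods in the same way. Add $3n+1$ dummy goods of value 0. Remove agents with APS 0, and scale every other APS to 1. From now on $n$ denotes the current number of agents, and the goods are renumbered after each removal.

A *packing* for an agent is a finite family of multisets of goods, each of value at least 1, with nonnegative weights. It must give every good *load* at most 1, where the load is the weighted number of occurrences. The *size* of the packing is its total weight. A member may be split into copies that share its weight.

The dual characterization of the APS [BEF] gives a distribution over bundles of value at least the APS, in which each good appears with probability at most the entitlement. So initially every agent has a packing of size $n$. We maintain this property.

### Reductions

Let

$$R_1=\{1\},\quad R_2=\{n,n+1\},\quad R_3=\{2n-1,2n,2n+1\},\quad R_4=\{1,2n+1\}.$$

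If some agent values some $R_k$ at $3/4$ or more, take the smallest such $k$. Give $R_k$ to such an agent and remove both. We show that each other agent retains a packing of size at least $n-1$.

*The case $k\le3$.* Let $H$ be the first $(k-1)n+1$ goods. Discard members of total weight 1, choosing those with the most occurrences of goods in $H$. Either every surviving member has at most $k-1$ such occurrences, or every discarded member has at least $k$. In both cases the remaining load on $H$ is at most $(k-1)(n-1)=|H\setminus R_k|$.

The spare capacity in $H\setminus R_k$ therefore covers the load on $R_k$. Replace the occurrences of goods in $R_k$ by goods in $H\setminus R_k$, which are at least as valuable.

*The case $k=4$.* Write $g=1$ and $h=2n+1$. Since $R_1$ and $R_3$ do not apply, $v_g<3/4$ and $v_h<1/4$. Discard every member containing $g$. Among these, let

- $\alpha$ be the weight of those with one copy of $g$ and no $h$;
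- $\beta$ be the weight of those containing $h$;
- $\gamma$ be the weight of the rest.

The load on $g$ gives $\alpha+\beta+2\gamma\le1$. The surviving load on $h$ is at most $1-\beta$.

A member of the first kind, with $g$ deleted, is worth more than $1/4$, so it can replace one occurrence of $h$. These replacements reduce the load on $h$ to at most $1-\alpha-\beta$.

Now discard the members with two or more copies of $h$. In each member with one copy, delete it, double the remaining multiset, and halve the weight. These two operations lose weight at most half the load on $h$. The total weight lost is at most

$$\alpha+\beta+\gamma+\tfrac12(1-\alpha-\beta)\le1.$$

### Bag filling

When no reduction applies, form the bags $\{j,2n+1-j\}$ for $j=1,\dots,n$, and process them in turn. Add unused goods numbered above $2n$ to the current bag, one at a time, until some unserved agent values it at $3/4$ or more. Give the bag to that agent.

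Suppose the goods run out before the current bag is accepted, and fix an unserved agent. Put $\delta=v_{2n+1}$. Since no reduction applies,

$$\delta<\tfrac14,\qquad v_1<\tfrac34-\delta,\qquad v_{n+1}<\tfrac38.$$

Define truncated values $y_f=\min\{v_f,\frac12\}$ for $f\le n$, and $y_f=\min\{v_f,\frac14+\delta\}$ for $f>n$.

A bag with no added goods has $y$-value at most $\frac34+\delta$. A bag with added goods has value below $\frac34+\delta$, and the current bag has value below $\frac34$. Every good is in a bag, so

$$\sum_fy_f<n(\tfrac34+\delta). \tag{9}$$

On the other hand, every multiset of value at least 1 has $y$-value at least $\frac34+\delta$. To see this, call an occurrence of $f$ *truncated* if $y_f<v_f$. The bound is immediate if there are at least three truncated occurrences, or two of which at least one has $f\le n$. Otherwise one of the following holds.

- Nothing is truncated.
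- Only one occurrence is truncated, and it has $f\le n$. It loses less than $\frac14-\delta$.
- At most two occurrences are truncated, all with $f>n$. Each loses less than $\frac18-\delta$.

In each case the total loss is at most $\frac14-\delta$, which proves the bound.

The agent's packing of size $n$ now gives $\sum_fy_f\ge n(\frac34+\delta)$, contradicting (9). So every agent is served. ∎

## 8. What remains open

The best constant for arbitrary entitlements lies between $2/3$ and $20/21$. Theorem 2 limits only what an agent can secure in our auction against arbitrary opponents. It does not rule out better allocations.
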